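\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}

\DeclareMathOperator{\modules}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\gld}{gl.\!dim}

\newcommand{\iso}{\cong}
\newcommand{\D}{\mathscr{D}_{\Lambda}}
\newcommand{\C}{\mathscr{C}_{\Lambda}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\M}{\mathtt{M}}
\newcommand{\tL}{\widetilde{\Lambda}}

\title{A pumping lemma for cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amiot and Oppermann described the image of the derived category of a $\tau_2$-finite algebra in its cluster category. They showed that this image is a proper subcategory in two situations: if the quiver has an oriented cycle, and if the algebra is connected, is not piecewise hereditary, and has a fractionally Calabi-Yau object of dimension different from one.

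We give a short proof of these results. Both situations reduce to one elementary lemma: if all modules are gradable, then an indecomposable graded module cannot repeat itself for long.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To an algebra $\Lambda$ of global dimension at most two, Amiot \cite{CC} attaches a cluster category $\C$. It is the triangulated hull, in the sense of Keller \cite{K}, of an orbit category of the bounded derived category $\D$. The natural functor $\pi \colon \D \to \C$ is dense when $\Lambda$ is piecewise hereditary \cite{K}. Amiot and Oppermann \cite{AO} conjectured the converse and proved the three theorems below. Here $\Lambda$ is $\tau_2$-finite, $\Se$ is the Serre functor of $\D$, and $\tL = \End_{\C}(\pi\Lambda)$ carries its natural grading.

\begin{theorem}[{\cite[Theorem~3.1]{AO}}; see Theorem~\ref{thm.image}] \label{intro.image}
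An object $X$ of $\C$ comes from $\D$ exactly when the $\tL$-module $\Hom_{\C}(\pi\Lambda, X)$ is gradable.
\end{theorem}

\begin{theorem}[{\cite[Theorem~6.1]{AO}}; see Theorem~\ref{thm.CY}] \label{intro.CY}
Suppose that $\Lambda$ is connected and that $X[a] \iso \Se^b X$ for an indecomposable $X \in \D$ and integers $a \neq b$. Then density of $\pi$ is equivalent to $\Lambda$ being piecewise hereditary.
\end{theorem}

\begin{theorem}[{\cite[Theorem~7.1]{AO}}; see Theorem~\ref{thm.cycles}] \label{intro.cycles}
If there is an oriented cycle in the quiver of $\Lambda$, then $\pi$ is not dense.
\end{theorem}

The purpose of this note is to simplify the proofs. We do not settle the conjecture. Theorem~\ref{intro.image} already has a short proof in \cite{AO}, which we only streamline. The substantial work lies in the other two theorems. For each of them \cite{AO} builds an infinite-dimensional periodic module, controls its direct summands, and applies a theorem of Dowbor and Skowro\'nski \cite{DS}. The first construction rests on Riedtmann's structure theorem and on computations in mesh categories. The second rests on an indecomposability criterion for infinite zigzag complexes and on the combinatorics of minimal relations.

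We use none of these tools, and all our modules are finite-dimensional. Both theorems follow from Lemma~\ref{lem.pump}, whose proof consists of composing two projections. For Theorem~\ref{intro.CY} we apply the lemma to a single object far out in an Auslander-Reiten component, whose shape we never need to determine. For Theorem~\ref{intro.cycles} we apply it to a string of local $\Lambda$-modules linked by $2$-extensions.

Several ideas are borrowed. Winding up a periodic module to obtain a non-gradable one goes back to \cite{DS}, and Lemma~\ref{lem.pump} is a finite version of that principle. Looking for periodicity far out in the component of $X$ is the idea of \cite{AO}. The function $\ell$ in Lemma~\ref{lem.ray} is a subadditive function in the manner of Happel, Preiser and Ringel \cite{HPR}; Scherotzke \cite{Sch} used such functions for shift periodic components of derived categories. Stai \cite{St} proved the analogue of Theorem~\ref{intro.cycles} for orbit categories with respect to powers of the shift.

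\section{Background and Notation}

We work over an algebraically closed field $k$, and $D$ denotes $k$-duality. Algebras and modules are finite-dimensional, and modules are right modules. We fix an algebra $\Lambda$ with $\gld \Lambda \leq 2$ and put $E = \Ext^2_{\Lambda}(D\Lambda, \Lambda)$. We assume throughout that $\Lambda$ is \emph{$\tau_2$-finite}, which means that the tensor algebra $\tL = T_{\Lambda} E$ is finite-dimensional. It is graded with $\Lambda$ in degree $0$ and $E$ in degree $1$.

The category $\D = D^b(\modules \Lambda)$ has the Serre functor $\Se = - \otimes^L_{\Lambda} D\Lambda$. We put $\Se_2 = \Se[-2]$ and $\tau = \Se[-1] = \Se_2[1]$, and write Auslander-Reiten triangles as
\[ \tau Y \to \vartheta Y \to Y \to \tau Y[1]. \]
Their relation to irreducible maps \cite[I.4]{H} is used freely.

\subsection{Quoted results}

\begin{theorem}[{\cite[Proposition~4.7, Theorem~4.10]{CC}}]
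The triangulated category $\C$ is $\Hom$-finite, and $\pi$ is a triangle functor with
\[ \Hom_{\C}(\pi Y, \pi Z) = \bigoplus_{i \in \mathbb{Z}} \Hom_{\D}(\Se_2^i Y, Z). \]
The object $T = \pi \Lambda$ is cluster tilting, so $\Hom_{\C}(T, X[1]) = 0$ if and only if $X \in \add T$. Its graded endomorphism algebra is $\tL$.
\end{theorem}

\begin{theorem}[{\cite{BMR}, \cite[Section~2]{KR}}] \label{thm.KR}
Each object of $\C$ is the cone of a map in $\add T$. The functor $\M = \Hom_{\C}(T, -) \colon \C \to \modules \tL$ is full and dense, and it identifies $\add T$ with the category of projective modules.
\end{theorem}

\begin{theorem}[{\cite[Sections~4 and~6]{K}}] \label{thm.Keller}
If $\Lambda$ is piecewise hereditary, then $\pi$ is dense.
\end{theorem}

\begin{theorem}[\cite{HZ}] \label{thm.HZ}
If the indecomposable minimal bounded complexes of projective $\Lambda$-modules have bounded length, then $\Lambda$ is piecewise hereditary.
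\end{theorem}

We need the last theorem only in the degenerate case where $\D$ has finitely many indecomposables up to shift.

\subsection{Graded modules}

Since $\tL$ is a tensor algebra, a $\tL$-module is just a $\Lambda$-module $N$ with a $\Lambda$-linear map $N \otimes_{\Lambda} E \to N$. Likewise, a graded $\tL$-module $L$ is a sequence of $\Lambda$-modules $L_i$ with $\Lambda$-linear maps $\varphi_i \colon L_i \otimes_{\Lambda} E \to L_{i+1}$, subject to no conditions. We write $L_{[s,t]}$, $L_{\leq t}$ and $L_{\geq s}$ for the truncations to the indicated degrees. A module is \emph{gradable} if it underlies a graded module.

For $Y \in \D$ we abbreviate $\M \pi Y$ to $\M Y$. This module is graded by
\[ (\M Y)_i = \Hom_{\D}(\Se_2^i \Lambda, Y), \]
and replacing $Y$ by $\Se_2 Y$ raises all degrees by one.

\begin{observation} \label{obs}
Let $Y, Z \in \D$.
\begin{enumerate}
\item Every graded map $\M Y \to \M Z$ is induced by a map $Y \to Z$. In particular, if $Y$ is indecomposable then the graded module $\M Y$ is indecomposable or zero.
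\item If $f \colon Y \to Z$ is a non-isomorphism between indecomposables and $\M f$ is bijective, then $\M Z = 0$.
\item If $\M Y = 0 = \M \tau Y$, then $Y = 0$.
\end{enumerate}
\end{observation}

\begin{proof}
(1) Lift the map to $\C$ and take the component of degree $0$.

(2) By (1) we have $(\M f)^{-1} = \M f'$ for some $f' \colon Z \to Y$. Then $ff'$ is nilpotent and induces the identity of $\M Z$.

(3) Since $\pi \tau Y \iso \pi Y[1]$, the second equation gives $\pi Y \in \add T$. The first then gives $\pi Y = 0$, so $Y = 0$.
\end{proof}

\section{Gradable modules and the pumping lemma}

In this section we first translate density of $\pi$ into gradability, and then prove the lemma on which the rest of the note depends.

\begin{theorem} \label{thm.image}
An object $X \in \C$ is isomorphic to some $\pi Y$ if and only if $\M X$ is gradable. Consequently $\pi$ is dense if and only if all $\tL$-modules are gradable.
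\end{theorem}

\begin{proof}
We have seen that $\M \pi Y$ is graded. Conversely, suppose that $\M X$ is gradable, and write $X = \Cone f$ with $f$ a map in $\add T$. Then $\M f$ is a projective presentation of $\M X$. It is therefore the direct sum of the minimal presentation, an identity map, and a map $Q \to 0$. Each of the three is isomorphic to a graded map between graded projectives; for the first this holds because the radical of $\tL$ is homogeneous. Graded projectives have the form $\M U$ with $U \in \add \{\Se_2^i \Lambda \mid i \in \mathbb{Z}\}$. So Observation~\ref{obs}(1) gives a map $f'$ in $\D$ with $f \iso \pi f'$, and $X \iso \pi \Cone f'$. The last claim follows since $\M$ is dense.
\end{proof}

\begin{lemma}[Pumping lemma] \label{lem.pump}
Let $L$ be an indecomposable graded $\tL$-module, let $m \geq 1$, and put $d = \dim L_{[0,m-1]}$. Suppose that
\begin{enumerate}
\item there is an isomorphism $t \colon L_{[0,d]} \to L_{[m,m+d]}$ of degree $m$, and
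\item $L_{\leq 0} \neq 0$ and $L_{\geq d} \neq 0$.
\end{enumerate}
Then there is a non-gradable $\tL$-module. Hence $\pi$ is not dense.
\end{lemma}

\begin{proof}
Make $N = L_0 \oplus \cdots \oplus L_{m-1}$ into a $\tL$-module by means of the maps $\varphi_0, \ldots, \varphi_{m-2}$ and $t^{-1} \varphi_{m-1}$. It has dimension $d$ and is graded by $\mathbb{Z}/m$. For $0 \leq i \leq d$, powers of $t$ identify $L_i$ with the component of $N$ of degree $i$ modulo $m$. For $0 \leq i < d$, this identification turns $\varphi_i$ into the action of $E$ on that component.

Suppose that $N$ also has a $\mathbb{Z}$-grading $N = \bigoplus_j N^j$. If $N^j = 0$, then the parts above and below degree $j$ are submodules and can be shifted independently. So we may assume that $N^j = 0$ unless $1 \leq j \leq d$. Let $p_i$ be the projection of $N$ onto its component of degree $i$ modulo $m$, and let $q_i$ be the projection onto $\bigoplus_{j \leq i} N^j$. These maps are $\Lambda$-linear, and
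\[ p_{i+1}(xy) = p_i(x) y, \qquad q_{i+1}(xy) = q_i(x) y \qquad (x \in N,\ y \in E). \]
Hence the maps
\[ e_i = p_i q_i \colon L_i \to L_i \qquad (0 \leq i \leq d) \]
form an endomorphism of $L_{[0,d]}$, with $e_0 = 0$ and $e_d = 1$. It extends to an endomorphism of $L$ by putting $e_i = 0$ for $i < 0$ and $e_i = 1$ for $i > d$. By (2) this endomorphism is neither invertible nor nilpotent, which is impossible as $L$ is indecomposable. So $N$ is not gradable.
\end{proof}

\section{Fractionally Calabi-Yau objects} \label{sec.CY}

The aim of this section is the following result.

\begin{theorem} \label{thm.CY}
Let $\Lambda$ be connected, and let $X \in \D$ be indecomposable with $X[a] \iso \Se^b X$ for integers $a \neq b$. Then $\pi$ is dense if and only if $\Lambda$ is piecewise hereditary.
\end{theorem}

By Theorem~\ref{thm.Keller} we may assume, for the rest of the section, that $\Lambda$ is not piecewise hereditary. We must show that $\pi$ is not dense. Put $m = b - a$ and $r = 2b - a$. Changing the signs of $a$ and $b$ if necessary, we have $m > 0$. The object $X$ is fixed, up to isomorphism, by
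\[ G = \Se^b[-a] = \tau^b[m] = \tau^r \Se_2^{-m}. \]
Here $b \neq 0$ because $X$ is a bounded complex, and $r \neq 0$ because $\End_{\C}(\pi X)$ is finite-dimensional.

\subsection{A ray in the Auslander-Reiten component}

\begin{lemma} \label{lem.ray}
There are indecomposable objects $X_0, X_1, \ldots$, all fixed by one positive power of $G$, such that $\vartheta X_n \iso X_{n+1} \oplus \tau X_{n-1}$ for every $n \geq 1$.
\end{lemma}

\begin{proof}
Let $\mathscr{A}$ be the Auslander-Reiten component of $X$. A power of $G$ that fixes an object permutes its finitely many neighbours. So each object of $\mathscr{A}$ is fixed by some positive power of $G$, and is therefore $\tau$-periodic up to shift.

We claim that $\mathscr{A}$ has infinitely many $\tau$-orbits. Otherwise the class $\mathscr{B}$ of all shifts of objects of $\mathscr{A}$ is finite up to shift, and Auslander's classical argument applies. The minimal projective complexes representing objects of $\mathscr{B}$ have bounded total dimension. By the Harada-Sai lemma \cite[VI.1]{ARS}, all sufficiently long compositions of irreducible maps in $\mathscr{B}$ vanish. Let $Y \in \mathscr{B}$, and let $Z \notin \mathscr{B}$ be indecomposable. Lifting a map $Z \to Y$ repeatedly through Auslander-Reiten triangles shows that it is zero. Since $\Se Y \in \mathscr{B}$, Serre duality also gives $\Hom(Y,Z) = 0$. As $\Lambda$ is connected, $\mathscr{B}$ must contain all indecomposables. Theorem~\ref{thm.HZ} now contradicts our assumption on $\Lambda$, and the claim follows.

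Join two $\tau$-orbits of $\mathscr{A}$ if there is an irreducible map between them. The resulting graph is infinite, connected and locally finite, so by K\"onig's lemma it contains an infinite path without repeated vertices. Choose representatives $X_0, X_1, \ldots$ of these vertices with irreducible maps $X_{n+1} \to X_n$. Since $X_{n+1} \not\iso \tau X_{n-1}$, we have
\[ \vartheta X_n \iso X_{n+1} \oplus \tau X_{n-1} \oplus Z_n \qquad (n \geq 1) \]
for some objects $Z_n$.

For $Y \in \add \mathscr{A}$, let $\ell(Y)$ be the mean of the periodic sequence $j \mapsto \dim H^*(\tau^j Y)$. Then $\ell$ is additive on direct sums, $\tau$-invariant, and at least $1$ on non-zero objects. The long exact cohomology sequence gives $\ell(\vartheta Y) \leq 2 \ell(Y)$, whence
\[ \ell(X_{n+1}) - \ell(X_n) \leq \ell(X_n) - \ell(X_{n-1}) - \ell(Z_n). \]
If infinitely many $Z_n$ were non-zero, these differences would tend to $-\infty$ and $\ell(X_n)$ would become negative. So after discarding the first few $X_n$, all $Z_n$ vanish. Finally, a power of $G$ that fixes $X_0$ and $X_1$ fixes every $X_n$, by induction and the Krull-Schmidt theorem.
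\end{proof}

We replace $(a,b)$ by a positive multiple so that $G$ itself fixes all $X_n$. For $p \leq q$ put $Y_{p,q} = \tau^p X_{q-p}$. Then
\begin{equation} \label{eq.shift}
\tau Y_{p,q} = Y_{p+1,q+1}, \qquad \Se_2^m Y_{p,q} \iso Y_{p+r,q+r},
\end{equation}
and for $p < q$ there are Auslander-Reiten triangles
\begin{equation} \label{eq.mesh}
Y_{p+1,q+1} \to Y_{p,q+1} \oplus Y_{p+1,q} \to Y_{p,q} \to Y_{p+1,q+1}[1].
\end{equation}

\begin{lemma} \label{lem.local}
There is a constant $c$ such that, for all $p < q$ and all irreducible maps
\[ g \colon Y_{p,q+1} \to Y_{p,q} \qquad \text{and} \qquad u \colon Y_{p+1,q} \to Y_{p,q}, \]
the map $\M g$ is bijective in each degree $i$ with $|i - qm/r| > c$, and $\M u$ is bijective in each degree $i$ with $|i - pm/r| > c$.
\end{lemma}

\begin{proof}
In any triangle $A \to B \oplus B' \to C \to A[1]$, the components $A \to B'$ and $B \to C$ have isomorphic cones, by the octahedral axiom. Now $g$ is a component of the second map of a triangle \eqref{eq.mesh}. So it has the same cone as an irreducible map $Y_{p+1,q+1} \to Y_{p+1,q}$. Repeating this, we see that $\Cone g$ is the cone of a map $\tau^q X_1 \to \tau^q X_0$. Dually, using triangles that start in the source of $u$, we lower $q$ to $p+1$ and find that $\Cone u$ is the cone of a map $\tau^{p+1} X_0 \to \tau^p X_1$.

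Put $W = X_0 \oplus \tau X_0 \oplus X_1$, and
\[ K^j = \M \tau^j \bigl( W[-1] \oplus W \oplus W[1] \bigr). \]
By the long exact sequences, $\M g$ is bijective in the degrees where $K^q$ vanishes, and $\M u$ in the degrees where $K^p$ vanishes. Since $\tau^r W \iso \Se_2^m W$, the module $K^{j+r}$ is $K^j$ with degrees raised by $m$. Hence $K^j$ lives in degrees at bounded distance from $jm/r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.CY}}

\begin{proof}
Put $L^{p,q} = \M Y_{p,q}$, which is indecomposable or zero. Assume first that $r > 0$. By Lemma~\ref{lem.local} the number $d = \dim L^{p,q}_{[0,m-1]}$ is constant for $p \ll 0 \ll q$. Choose $n \geq 1$ so large that, on
\[ \Omega = \{ (p,q) \mid p \leq -n,\ q \geq n \}, \]
this dimension is $d$, the maps $\M g$ are bijective in degrees $\leq d+m$, and the maps $\M u$ are bijective in degrees $\geq 0$. Then on $\Omega$, up to isomorphism,
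\begin{equation} \label{eq.indep}
L^{p,q}_{\leq d+m} \text{ depends only on } p, \qquad L^{p,q}_{\geq 0} \text{ depends only on } q.
\end{equation}
Together with \eqref{eq.shift}, this gives
\[ L^{p,q}_{[0,d]} \iso L^{p-r,q}_{[0,d]} \iso L^{p,q+r}_{[m,m+d]} \iso L^{p,q}_{[m,m+d]} \]
for all $(p,q) \in \Omega$, where the middle isomorphism has degree $m$. This is condition~(1) of Lemma~\ref{lem.pump}.

Suppose that $L^{p,q}_{\geq d}$ vanishes on all of $\Omega$. Then the maps $\M g$ are bijective, so $L^{p,q} = 0$ for all $p \ll 0 \ll q$ by Observation~\ref{obs}(2). As $\tau Y_{p,q} = Y_{p+1,q+1}$, this contradicts Observation~\ref{obs}(3). The same argument with $u$ shows that $L^{p,q}_{\leq 0}$ does not vanish on all of $\Omega$. By \eqref{eq.indep} we can thus choose $q$ with $L^{p,q}_{\geq d} \neq 0$ and, independently, $p$ with $L^{p,q}_{\leq 0} \neq 0$. Lemma~\ref{lem.pump} applies to this $L^{p,q}$, so $\pi$ is not dense.

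If $r < 0$, then $g$ and $u$ exchange their roles, and so do $p$ and $q$ in \eqref{eq.indep}. The argument is the same, using $\Se_2^m Y_{p,q-r} \iso Y_{p+r,q}$.
\end{proof}

\section{Oriented cycles}

\begin{theorem} \label{thm.cycles}
If the quiver of $\Lambda$ has an oriented cycle, then $\pi$ is not dense.
\end{theorem}

We first show that a cycle of $2$-extensions rules out density, and then obtain such a cycle from the quiver.

\subsection{Cycles of $2$-extensions}

\begin{proposition} \label{prop.ext}
Let $m \geq 1$, and let $V_i$, for $i \in \mathbb{Z}/m$, be indecomposable $\Lambda$-modules with $\Ext^2_{\Lambda}(V_{i+1}, V_i) \neq 0$ for all $i$. Then $\pi$ is not dense.
\end{proposition}

\begin{proof}
For a $\Lambda$-module $V$, the complex $\Se_2^{-1} V = V \otimes^L_{\Lambda} \mathrm{RHom}_{\Lambda}(D\Lambda, \Lambda)[2]$ has no cohomology in positive degrees, and its $H^0$ is $V \otimes_{\Lambda} E$. Serre duality therefore gives
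\[ \Hom_{\Lambda}(V_i \otimes_{\Lambda} E, V_{i+1}) \iso \Hom_{\D}(\Se_2^{-1} V_i, V_{i+1}) \iso D \Ext^2_{\Lambda}(V_{i+1}, V_i). \]
Choose a non-zero element $\varphi_i$ of this space for each $i \in \mathbb{Z}/m$, and put $d = \sum_{i \in \mathbb{Z}/m} \dim V_i$. The maps $\varphi_i$ define a graded module $L$ with $L_i = V_i$ for $0 \leq i \leq d+m$, and $L_i = 0$ otherwise. An idempotent endomorphism of $L$ is $0$ or $1$ on each $L_i$, and it takes the same value in consecutive degrees because $\varphi_i \neq 0$. So $L$ is indecomposable, and Lemma~\ref{lem.pump} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.cycles}}

\begin{proof}
Let $\mathscr{P}$ be the set of isomorphism classes of indecomposable projective $\Lambda$-modules $P$ that admit an infinite chain
\[ \cdots \to P_2 \to P_1 \to P_0 = P \]
of non-zero non-isomorphisms between indecomposable projectives. This set is finite, and it is non-empty because of the oriented cycle.

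Given $P \in \mathscr{P}$ and such a chain, let $n \geq 1$ be maximal such that the composition $f \colon P_n \to P$ is non-zero. The module $V_P = \Cok f$ has the same simple top as $P$, so it is indecomposable. Since $\gld \Lambda \leq 2$, the kernel $K$ of $f$ is projective, and
\[ 0 \to K \to P_n \to P \to V_P \to 0 \]
is a minimal projective resolution. By the choice of $n$, the map $P_{n+1} \to P_n$ lands in $K$. So some indecomposable summand $P'$ of $K$ receives a non-zero map from $P_{n+1}$, and hence lies in $\mathscr{P}$. As $\Ext^3_{\Lambda}$ vanishes, there is a surjection
\[ \Ext^2_{\Lambda}(V_P, V_{P'}) \twoheadrightarrow \Ext^2_{\Lambda}(V_P, \Top P') = \Hom_{\Lambda}(K, \Top P') \neq 0. \]
The self-map $P \mapsto P'$ of the finite set $\mathscr{P}$ has a periodic orbit. The modules $V_P$ along this orbit, read backwards, satisfy the hypothesis of Proposition~\ref{prop.ext}.
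\end{proof}

\end{document}
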